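\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\KK{{\mathbb K}}
\def\PP{{\mathbb P}}
\def\bx{{\mathbf x}}
\def\ba{{\mathbf a}}
\def\fb{{\mathbf f}}
\def\gb{{\mathbf g}}
\def\p{{\mathfrak p}}
\def\q{{\mathfrak q}}
\def\fa{{\mathfrak a}}
\def\Oc{{\mathcal O}}
\def\Ic{{\mathcal I}}
\def\Jc{{\mathcal J}}
\def\Cc{{\mathcal C}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Deflation in degree independent of the multiplicity}
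\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a constant factor, the degree needed to deflate a
singular component of a polynomial system without adding variables.
If the equations have degree at most $d$, every irreducible component of
codimension $c$ has an exact deflation by $c$ polynomials of degree at most
$cd$, whatever its multiplicity and dimension. Examples show that degree
$cd/4$ can be necessary. The prime ideal of the component is recovered from
polynomials of degree at most $cd$ by a single ideal quotient, although
defining the component as a set may require exponential degree. Every root,
generic or not, lies on a normal subvariety of the solution set with local
equations of degree at most $cd$. As an application, the singular locus of a
reduced algebraic set in $\C^n$ defined in degree $d$ has degree
$(nd)^{O(n)}$, compared with the classical $d^{O(n^2)}$.
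\end{abstract}

\section{Introduction}

Along a multiple component of a polynomial system, the kernel of the Jacobian
matrix is larger than the tangent space. Newton's method then loses its
quadratic convergence, and the Jacobian criterion no longer tells smooth
points from singular ones. Deflation repairs both defects by adding equations
until the component is reduced.

Hauenstein, Mourrain and Szanto \cite{HMS} point out that iterated deflation
grows exponentially with the number of steps, and that it pays either with
new variables or with high degrees. For an isolated root they obtain a
deflated system of size polynomial in the multiplicity. But the multiplicity
may itself be exponential: for equations of degree $d$ and a component of
codimension $c$, it can reach $d^c$. One would like to know whether the
degree of a deflation has to depend on it at all.

A second reason to ask comes from sets of positive dimension. There,
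deflation is used to find singular loci and smooth points
\cite{HW,HHS}, \cite[\S 3.2]{HMS}, and the degrees of the deflated equations
enter every later B\'ezout number.

We show that the multiplicity plays no role, and that the right order of the
degree is $cd$. The equations we obtain are exact in the sense of \cite{HMS}.
Their coefficients lie in the field of the input, so they treat all conjugate
components together.

\subsection{Related work.}

Deflations without new variables, by minors or derivatives, are studied in
\cite{Lec02,GY,HW,HMS}. Their degree bounds grow with the number of steps or
with the orders of vanishing met along the way. The methods of \cite{LVZ,MM}
and the second construction of \cite{HMS} add variables instead. For a recent
alternative to deflation in corank one, see \cite{KKZ}.

Two general bounds do not involve the multiplicity. A component has degree at
most $d^c$, so its generic projections give local equations of degree at most
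$d^c$ (see \cite{Hei}). For roots depending on parameters, the representations
of \cite{Sch} have degree of the same order in the parameters. Chistov
\cite{Chi03,Chi07} constructs local parameters and smooth stratifications in
degree $C(n)\,d$, where $n$ is the number of variables and $C(n)$ is doubly
exponential in a power of $n$. Related statements, also with constants
depending on $n$, are in \cite{CP,Wal}. For isolated points without
parameters, a bound of order $nd$ already follows from the interpolation
theorem of Chardin and Philippon \cite{CP}. Our bound is therefore new for
components of positive dimension and for roots depending on parameters.

The technique of our upper bound comes from birational geometry. Vanishing
theorems were used to produce hypersurfaces of small degree in \cite{EV}, to
bound regularity in \cite{BEL,dFE}, and to prove an effective Nullstellensatz
in \cite{EL}. The perturbation that isolates a single divisor, and the proof
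that its image is normal, are the standard ones for minimal log canonical
centers \cite{Kaw}. We apply them to the ideal of the input equations. To our
knowledge, the resulting bounds for deflation have not been stated before.
The secant criterion of Section~\ref{sec:sing} is a variant of the
characterization of smooth points by Whitney's cone of limit secants
\cite{Stu}.

\subsection{Contributions.}

Let $\p$ be a minimal prime, of height $c$, of an ideal generated in degree
at most $d$ over a subfield of $\C$. Our main result
(Theorem~\ref{thm:component}) is that $\p$ has a deflation consisting of $c$
polynomials of degree at most $cd$, and that
\[
\p=\langle G\in\p:\deg G\le cd\rangle : h
\qquad\text{for some } h \text{ with } \deg h\le c(d-1).
\]
The same $h$ is a common denominator for the normalization of the component.
In particular, an isolated singular root in $n$ unknowns that depends on any
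number of parameters can be deflated by formulas of total degree at most $nd$
in the unknowns and the parameters (Corollary~\ref{cor:param}). The deflating
polynomials can be computed from generic slices by linear algebra.

The bound is optimal up to a factor of $4$ (Theorem~\ref{thm:lower}). The
form of the statement cannot be improved either. Exponential degree becomes
necessary if one omits the quotient by $h$, or if one requires the new
equations to vanish on the other components (Proposition~\ref{prop:exp}).

At an arbitrary root, degree $cd$ suffices to reach a normal variety
(Theorem~\ref{thm:normal}). Degree $n^{s+1}d$ suffices to reach a smooth one,
where $s$ is at most the local dimension of the solution set
(Theorem~\ref{thm:any}).

Finally, we bound the degree of the singular locus of any union of components
by $(nd)^{O(n)}$ (Theorem~\ref{thm:sing}). The Jacobian criterion, applied to
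the classical equations of degree $d^n$, gives $d^{O(n^2)}$.

Our results concern degrees. The polynomials may be dense, with up to
$d^{O(n)}$ terms, and we do not claim that they have short straight-line
programs. We also leave open whether the factor $n^{s+1}$ at special points
can be replaced by a polynomial in $n$.

\section{Preliminaries}\label{sec:prelim}

Let $\KK\subset\C$ be a field and $\bx=(x_1,\dots,x_n)$. Let
$\fb=(f_1,\dots,f_N)\in\KK[\bx]^N$ have degrees at most $d$, with $d\ge2$,
and generate a nonzero ideal $I$. Fix a root $\xi\in\C^n$ of $\fb$, not
necessarily isolated, and put
\[
\q=\{G\in\KK[\bx]:G(\xi)=0\},\qquad R=\KK[\bx]_\q .
\]
Let $c$ be the least height of a prime between $I$ and $\q$, that is, the
codimension of $V(\fb)$ at $\xi$. For an ideal $\p$, we write $\p_{\le m}$
for its elements of degree at most $m$. The statements below depend only on
$\q$. They apply to every prime $\q\supset I$ if evaluation at $\xi$ is read
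as reduction modulo $\q$.

\begin{definition}
A \emph{deflation} of $\fb$ at $\xi$ is a tuple
$\gb=(g_1,\dots,g_r)\in\KK[\bx]^r$ such that $\gb(\xi)=0$, the Jacobian
matrix $J_\gb(\xi)$ has rank $r$, and $IR\subset\langle\gb\rangle R$.
A \emph{deflation of a minimal prime} $\p$ of $I$ is a deflation for
$\q=\p$.
\end{definition}

Thus $(\fb,\gb)$ defines a smooth scheme near $\xi$. By the Jacobian
criterion, a deflation of a minimal prime $\p$ is the same as a tuple of $c$
polynomials generating $\p\,\KK[\bx]_\p$. Together with $n-c$ generic affine
equations, it forms a square system for which the witness points of $V(\p)$
are simple roots.

We recall the facts we need from algebraic geometry. They hold over $\KK$,
since cohomology commutes with extension of the base field. Let $X=\PP^n_\KK$,
and let $\fa\subset\Oc_X$ be the ideal sheaf generated by the forms
$x_0^df_i(\bx/x_0)$. We regard $\q$ as a point of the scheme $X$. By
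Hironaka's theorem there are a smooth projective variety $Y$ and a birational
morphism $\mu:Y\to X$, which is an isomorphism over $X\setminus V(\fa)$, such
that
\[
\fa\,\Oc_Y=\Oc_Y(-F),\qquad F=\sum_i a_iE_i,\qquad
K_{Y/X}=\sum_i k_iE_i .
\]
Here the $E_i$ are smooth prime divisors with simple normal crossings,
$a_i\ge1$, and $k_i\ge0$, with $k_i>0$ exactly when $E_i$ is exceptional.
Let $H$ be the pull-back of a hyperplane. The divisor $dH-F$ is globally
generated, hence nef. Some effective exceptional divisor has $\mu$-ample
negative \cite[Lemma 2.62]{KM}. Since ampleness is an open condition, it
follows that
\begin{equation}\label{eq:B}
H-B \text{ is ample for some } B=\sum_i b_iE_i,\quad b_i\in\Q_{>0}.
\end{equation}

Let $\Lambda=\{i:\q\in\mu(E_i)\}$. The \emph{log canonical threshold} of $I$
at $\xi$ is
\[
\lambda=\min_{i\in\Lambda}\frac{k_i+1}{a_i}.
\]
Every divisorial valuation $v$ whose center contains $\q$ has log discrepancy
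at least $\lambda\,v(\fa)$ \cite[\S 2.3]{KM}, \cite[\S 9.3.B]{Laz}. The order
of vanishing along a component of codimension $c$ has log discrepancy $c$,
and is at least $1$ on $\fa$. Hence
\begin{equation}\label{eq:lct}
\lambda\le c .
\end{equation}

\begin{theorem}[Kawamata--Viehweg, {\cite[Thm.~9.1.18]{Laz}}]\label{thm:KV}
Let $M$ be a divisor on a smooth projective variety $Z$ in characteristic
zero. Suppose that $M\equiv K_Z+\Gamma+A$, where $A$ is an ample
$\Q$-divisor, and $\Gamma$ has simple normal crossing support and rational
coefficients in $[0,1)$. Then $H^j(Z,\Oc_Z(M))=0$ for $j>0$.
\end{theorem}

\begin{theorem}[Mumford, {\cite[Thm.~1.8.3]{Laz}}]\label{thm:Mum}
If $\mathcal F$ is coherent on $\PP^n$ and $H^j(\mathcal F(m-j))=0$ for
$1\le j\le n$, then $\mathcal F(m)$ is globally generated.
\end{theorem}

\section{Deflation using the log canonical threshold}

Each differentiation lowers an order of vanishing by one and raises the
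degrees. We proceed differently: we keep all polynomials that vanish along
the divisors $E_i$ to suitably prescribed orders. Theorem~\ref{thm:KV} shows
that enough of them have small degree.

\subsection{Reaching a normal variety in one step}

\begin{theorem}\label{thm:normal}
Let $m=\lfloor\lambda d\rfloor$, so that $m\le cd$. There are a prime ideal
$\p$ with $I\subset\p\subset\q$, and a polynomial $h\in\KK[\bx]\setminus\p$
of degree at most $m-\hgt\p$, with the following properties.
\begin{enumerate}
\item The space $\p_{\le m}$ generates $\p R$, and $R/\p R$ is normal.
\item We have $\p=\langle\p_{\le m}\rangle:h$.
\item Multiplication by $h$ maps the integral closure of $\KK[\bx]/\p$ into
$\KK[\bx]/\p$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Choice of a divisor.}
Take $B$ as in \eqref{eq:B}. Choose a rational $\varepsilon$ with
$0<\varepsilon<m+1-\lambda d$ and $\varepsilon b_i<1$ for all $i$, and set
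\[
\lambda'=\min_{i\in\Lambda}\frac{k_i+1-\varepsilon b_i}{a_i},
\qquad\text{so that } 0<\lambda'<\lambda .
\]
Increase $b_i$ slightly for one index at which the minimum is attained. This
preserves all the conditions above, and the minimum is now attained at that
index only. Call it $0$ and write $E=E_0$. Define
\[
D=\lambda'F+\varepsilon B,\qquad
P=K_{Y/X}-\lfloor D\rfloor+E=\sum_i p_iE_i .
\]
The coefficient of $E$ in $D$ is $k_0+1$. For $i\in\Lambda\setminus\{0\}$,
the coefficient of $E_i$ in $D$ is less than $k_i+1$. Therefore
\begin{equation}\label{eq:p}
p_0=0,\qquad p_i\ge0\ \text{ for } i\in\Lambda,\qquad
p_i\le k_i\ \text{ for all } i .
\end{equation}
Let $Z=\mu(E)$, with its reduced structure, and let $\Ic_Z$ be its ideal
sheaf. It is irreducible, contains $\q$, and lies in $V(\fa)$. Its affine
part is thus defined by a prime $\p$ with $I\subset\p\subset\q$.

\emph{Two ideal sheaves.}
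Put
\[
\Jc'=\mu_*\Oc_Y(P),\qquad \Jc=\mu_*\Oc_Y(P-E).
\]
By \eqref{eq:p}, the positive part of $P$ is exceptional. A local section of
$\Jc'$ therefore has no pole along a divisor of $X$, so it is regular. Hence
$\Jc\subset\Jc'\subset\Oc_X$. A regular function vanishes on $Z$ if and only
if its pull-back vanishes on $E$. Since $p_0=0$, this gives
\begin{equation}\label{eq:cap}
\Jc=\Jc'\cap\Ic_Z .
\end{equation}
The open set $X\setminus\bigcup_{i\notin\Lambda}\mu(E_i)$ contains $\q$, and
$P$ is effective over it. Thus
\begin{equation}\label{eq:stalk}
\Jc'_\q=R,\qquad \Jc_\q=\p R .
\end{equation}

\emph{Vanishing.}
Let $t\ge m-n$ be an integer. Then $t+n+1\ge m+1>\lambda'd+\varepsilon$, so
\[
A_t:=(t+n+1)H-D
=\lambda'(dH-F)+\varepsilon(H-B)+(t+n+1-\lambda'd-\varepsilon)H
\]
is the sum of an ample and two nef $\Q$-divisors. It is therefore ample. Let
$\Gamma=D-\lfloor D\rfloor$, which does not contain $E$. From
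$K_Y\sim K_{Y/X}-(n+1)H$ and adjunction we get
\[
tH+P-E\equiv K_Y+\Gamma+A_t,\qquad
(tH+P)|_E\equiv K_E+\Gamma|_E+A_t|_E .
\]
Theorem~\ref{thm:KV} yields, for $j>0$ and $t\ge m-n$,
\begin{equation}\label{eq:van}
H^j\bigl(Y,\Oc_Y(tH+P-E)\bigr)=0,\qquad H^j\bigl(E,\Oc_E(tH+P)\bigr)=0 .
\end{equation}
For large $t$, the Leray spectral sequence and Serre vanishing identify the
first group with the space of global sections of
$R^j\mu_*\Oc_Y(P-E)\otimes\Oc_X(t)$, a globally generated sheaf. Hence
$R^j\mu_*\Oc_Y(P-E)=0$ for $j>0$. It follows that
\begin{equation}\label{eq:vanJ}
H^j(X,\Jc(t))=0\qquad\text{for } j>0,\ t\ge m-n,
\end{equation}
and that restriction to $E$ induces an isomorphism
\begin{equation}\label{eq:C}
\Cc:=\Jc'/\Jc\;\cong\;\mu_*\Oc_E(P).
\end{equation}

\emph{Local generators and normality.}
By \eqref{eq:vanJ} and Theorem~\ref{thm:Mum}, the sheaf $\Jc$ is generated by
forms of degree $m$. After setting $x_0=1$ they lie in $\p_{\le m}$, and by
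\eqref{eq:stalk} they generate $\p R$.

By \eqref{eq:cap}, $\Cc$ is an ideal sheaf of $\Oc_Z$. Since $p_0=0$, both
sides of \eqref{eq:C} are sheaves of rational functions on $E$, and
\eqref{eq:C} is an equality of such sheaves. As $E$ is smooth, the map
$E\to Z$ factors through the normalization of $Z$. So $\Cc$ is stable under
multiplication by the integral closure of $\Oc_Z$. By \eqref{eq:stalk}, the
stalk of $\Cc$ at $\q$ contains $1$. Hence $R/\p R$ is integrally closed,
which proves~(1).

\emph{The polynomial $h$.}
Let $k=\dim Z=n-\hgt\p$. By \eqref{eq:van} and \eqref{eq:C},
\[
\dim H^0(X,\Cc(t))=\chi\bigl(E,\Oc_E(tH+P)\bigr)
\qquad\text{for all } t\ge m-n .
\]
The right-hand side is a polynomial in $t$, so it is the Hilbert polynomial
of $\Cc$. It is nonzero of degree $k$, because $\Cc$ has support $Z$. It
cannot vanish at all of the $k+1$ integers $m-n,\dots,m-n+k$. Hence $\Cc(t)$
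has a nonzero section for some $t$ with $m-n\le t\le m-\hgt\p$. By
\eqref{eq:vanJ}, this section lifts to a section of $\Jc'(t)$, which is a
form of degree $t$ that does not vanish on $Z$. Let $h$ be its
dehomogenization.

The class of $h$ lies in $\Cc$, which gives (3). By \eqref{eq:cap}, the
elements of $h\p$ are sections of $\Jc$ over the affine chart, so
$h\p\subset\langle\p_{\le m}\rangle$. Conversely, if
$hG\in\langle\p_{\le m}\rangle\subset\p$, then $G\in\p$ because $h\notin\p$.
This proves~(2).
\end{proof}

\subsection{Deflation of a component}

\begin{theorem}\label{thm:component}
Every minimal prime $\p$ of $I$ of height $c$ has a deflation
$(g_1,\dots,g_c)$ with $\deg g_i\le cd$. Moreover,
$\p=\langle\p_{\le cd}\rangle:h$ for some $h\notin\p$ of degree at most
$c(d-1)$, which is a common denominator for the integral closure of
$\KK[\bx]/\p$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:normal} with $\q$ equal to the given minimal prime.
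The prime it produces lies between $I$ and $\q$, so it equals $\q$. The ring
$R$ is regular of dimension $c$, and $\p_{\le m}$ generates its maximal
ideal. By Nakayama's lemma, $c$ elements of $\p_{\le m}$ suffice. The other
claims follow from (2) and (3), since
$\p_{\le m}\subset\p_{\le cd}\subset\p$.
\end{proof}

\begin{remark}
If all the $f_i$ vanish to order at least $\nu$ along the component, the
argument for \eqref{eq:lct} gives $\lambda\le c/\nu$. The degree bound then
improves to $cd/\nu$.
\end{remark}

\begin{corollary}\label{cor:param}
Let $\fb\in\KK[\ba,\bx]^N$ have total degree at most $d$, where $\ba$ is any
finite list of parameters. Let $\xi$ be an isolated root of $\fb$ over the
algebraic closure of $\KK(\ba)$. Then $\xi$ is a simple root of a square
system $\gb\in\KK[\ba,\bx]^n$ of total degree at most $nd$.
\end{corollary}

\begin{proof}
The ideal of $\xi$ in $\KK(\ba)[\bx]$ is maximal, and it is minimal over $I$.
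Its contraction to $\KK[\ba,\bx]$ is therefore a minimal prime of $I$ of
height $n$, with the same local ring. Theorem~\ref{thm:component} gives $n$
generators of the maximal ideal of this ring, of degree at most $nd$. In
characteristic zero, their Jacobian with respect to $\bx$ is invertible
at~$\xi$.
\end{proof}

No resolution of singularities is needed to compute a deflation. Call
\emph{slice} of $V(\p)$ its intersection with an affine subspace of dimension
$c$ defined over $\KK$. A generic slice has at most $d^c$ points. It can be
written as $\{\mathbf v(\tau):Q(\tau)=0\}$, where $Q\in\KK[T]$ is squarefree
and $\mathbf v\in\KK[T]^n$ has degree less than $\deg Q\le d^c$.

\begin{corollary}
Given $\binom{cd+n}{n}=d^{O(n)}$ generic slices of $V(\p)$ in this form, one
computes a basis of $\p_{\le cd}$ with $d^{O(n)}$ operations in $\KK$. Any
$c$ generic linear combinations of this basis form a deflation of $\p$.
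\end{corollary}

\begin{proof}
A polynomial $G$ of degree at most $cd$ vanishes on a slice if and only if
$G(\mathbf v)\equiv0\bmod Q$. These are linear conditions over $\KK$ on
$\binom{cd+n}{n}\le(3(d+1))^n$ unknowns. A polynomial outside $\p$ does not
vanish on a generic slice. So each new slice lowers the dimension of the
solution space until that space is $\p_{\le cd}$. The last claim follows from
Theorem~\ref{thm:component}.
\end{proof}

\subsection{Deflation at special points}

Let $s=\dim R/IR$. This number is $0$ at a generic point of a component, and
it never exceeds the dimension of $V(\fb)$ at $\xi$.

\begin{theorem}\label{thm:any}
The system $\fb$ has a deflation at $\xi$ of degree at most $n^{s+1}d$.
If $s\le1$, degree $cd$ suffices.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:normal} gives a prime $\p_0$ such that $R/\p_0R$ is normal
of dimension at most $s$, and $\p_0R$ is generated in degree $m_0\le cd$.

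Suppose that $\p_j$ and $m_j$ have been constructed. If $R/\p_jR$ is regular,
then $\hgt\p_j$ of the generators form a deflation, and we stop. Otherwise,
add to the generators the minors of size $\hgt\p_j$ of their Jacobian matrix.
The new system has degree at most $nm_j$ and vanishes at $\xi$. It defines
the singular locus of $R/\p_jR$, which has codimension at least $2$ by
normality. Applying Theorem~\ref{thm:normal} to it gives $\p_{j+1}$ with
$\p_{j+1}R\supset\p_jR$, with $R/\p_{j+1}R$ normal, and with
\[
m_{j+1}\le n^2m_j,\qquad \dim R/\p_{j+1}R\le\dim R/\p_jR-2 .
\]
The process stops at some $j\le s/2$, and $m_j\le n^{2j}cd$.
\end{proof}

The smooth variety obtained here need not be the isosingular set of $\xi$ in
the sense of \cite{HW}. For $I=\langle x^2,xy\rangle$ and $\xi=0$, both $(x)$
and $(x,y)$ are deflations.

\section{The singular locus}\label{sec:sing}

In this section $\KK=\C$. For an algebraic set $U\subset\C^n$, let $\Sing U$
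be the singular locus of its reduced structure. The \emph{degree} of an
algebraic set is the sum of the degrees of its irreducible components. By
B\'ezout's inequality \cite{Hei}, $V(\fb)$ has degree at most $d^n$.

\subsection{A secant criterion}

Theorem~\ref{thm:component} describes a dense open part of each component,
together with its tangent spaces, in small degree. The next lemma detects all
singular points from these data.

\begin{lemma}\label{lem:secant}
Let $U^\circ$ be a dense Zariski open subset of $U\setminus\Sing U$. A point
$p\in U$ is singular if and only if every neighborhood of $p$ contains points
$z,z'\in U^\circ$ with
\begin{equation}\label{eq:steep}
\dist(z'-z,\,T_zU)>\tfrac12\|z'-z\| .
\end{equation}
\end{lemma}

\begin{proof}
Near a smooth point the left-hand side is $O(\|z'-z\|^2)$, so there is no
such pair. Conversely, suppose that some neighborhood of $p$ contains no such
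pair. By density,
\begin{equation}\label{eq:flat}
\dist(z'-z,\,T_zU)\le\tfrac12\|z'-z\|
\qquad\text{for } z\in U^\circ,\ z'\in U \text{ near } p .
\end{equation}
Let $U'$ be the union of the components of largest dimension among those
through $p$. Choose $z_j\in U^\circ\cap U'$ tending to $p$ such that
$T_j=T_{z_j}U$ tends to a limit $T$. By \eqref{eq:flat}, the affine space
$z_j+T_j^\perp$ meets $U'$, in a fixed neighborhood of $p$, only at $z_j$,
and it does so transversally. Passing to the limit in \eqref{eq:flat} shows
that $p$ is isolated in $(p+T^\perp)\cap U'$. By conservation of intersection
numbers, the intersection multiplicity at $p$ is $1$. Hence $U'$ is smooth at
$p$, with tangent space $T$.

Suppose that $U\setminus U'$ has points $z'$ arbitrarily close to $p$. Then
$z'+T^\perp$ meets $U'$ at a point $z\ne z'$ close to $p$. By continuity,
\eqref{eq:flat} holds for this pair with $T_zU'$ in place of $T_zU$. This is
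impossible, because $z'-z\perp T$ and $T_zU'\to T$. So $U=U'$ near $p$.
\end{proof}

\subsection{The degree bound}

\begin{theorem}\label{thm:sing}
Let $U$ be any union of irreducible components of $V(\fb)\subset\C^n$. Then
$\Sing U$ has degree at most $(nd)^{Cn}$, for an absolute constant $C$.
\end{theorem}

\begin{proof}
We first bound the number of isolated points of $\Sing U$. For a component
$W=V(\p)$ of $U$ of codimension $c$, take $\gb$ and $h$ from
Theorem~\ref{thm:component}, and let $G_1,G_2,\dots$ be a basis of
$\p_{\le cd}$. By that theorem,
\[
W^\circ=\Bigl\{z\in\C^n:\ \sum_i|G_i(z)|^2=0,\quad
|h(z)|^2\det\bigl(J_\gb(z)J_\gb(z)^*\bigr)>0\Bigr\}
\]
is a dense Zariski open set of smooth points of $W$, and
$T_zW=\ker J_\gb(z)$ on it. Writing $J=J_\gb(z)$, we have
\[
\dist(v,T_zW)^2=(Jv)^*(JJ^*)^{-1}(Jv).
\]
For components $W,W'$ of $U$ and $\eta>0$, put
\[
\Sigma_\eta(W,W')=\bigl\{(z,z')\in W^\circ\times W'^\circ:\
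\|z'-z\|<\eta,\ \ \dist(z'-z,T_zW)>\tfrac12\|z'-z\|\bigr\}.
\]
After clearing $\det(JJ^*)$, this subset of $\R^{4n}$ is defined by six real
polynomial conditions of degree $O(n^2d)$. By the
Oleinik--Petrovsky--Thom--Milnor bound \cite[Ch.~7]{BPR}, it has
$(nd)^{O(n)}$ connected components, independently of $\eta$.

Choose disjoint closed balls centered at the isolated points of $\Sing U$,
each containing no other singular point. Their boundary spheres meet $U$ in a
compact set of smooth points. Hence, for small $\eta$, no pair $(z,z')$ in
any $\Sigma_\eta(W,W')$ has $z$ on one of these spheres. By
Lemma~\ref{lem:secant}, each ball contains the point $z$ of some such pair.
Each ball therefore contains the $z$-projection of a whole connected
component of some $\Sigma_\eta(W,W')$. There are at most $d^{2n}$ pairs
$(W,W')$, so $\Sing U$ has $(nd)^{O(n)}$ isolated points.

Now fix $j\ge1$, and let $L$ be a generic affine subspace of codimension $j$.
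Then $U\cap L$ is a union of components of $V(\fb)\cap L$, and
$\Sing(U\cap L)\subset(\Sing U)\cap L$ by Bertini's theorem. Let $S$ be a
component of $\Sing U$ of dimension $j$. The set $S\cap L$ consists of
$\deg S$ points, none of which lies on another component of $\Sing U$.

We claim that each such point $p$ is singular on $U\cap L$. The components of
$U$ through $p$ contain $S$ properly, so they have dimension greater than
$j$. If there are two of them, their sections give distinct components of
$U\cap L$ through $p$. If there is only one, say $W$, then $W$ has
multiplicity at least $2$ at $p$. The intersection $W\cap L$ is proper and
generically transversal, and the multiplicity of a cycle at a point does not
decrease under a proper linear section through that point. So the reduced set
$W\cap L$ has multiplicity at least $2$ at $p$. This proves the claim.

Thus the sum of the degrees of the $j$-dimensional components of $\Sing U$ is
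at most the number of isolated points of $\Sing(U\cap L)$. Apply the first
part inside $L$ and sum over $j$.
\end{proof}

\section{Examples}

\subsection{A family attaining the bound}

\begin{theorem}\label{thm:lower}
Let $c\equiv3\pmod4$ and let $d$ be even. There is a system of $c$
polynomials of degree $d$ over $\Q$ with a component of codimension $c$,
every deflation of which contains a polynomial of degree at least $(c+1)d/4$.
This holds even if complex coefficients are allowed.
\end{theorem}

\begin{proof}
Write $c=2e+1$ and $e=2\sigma+1$.

\emph{The case $d=2$.}
The unknowns are the $3(e+1)$ coefficients of polynomials $p,q,r\in\C[z]$ of
degree at most $e$. The equations are the $c$ coefficients of $pq-r^2$. Let
$V_0$ be their zero set. For a given $r\ne0$, the pair $(p,q)$ is determined
up to a scalar and finitely many choices. If $r=0$, then $p=0$ or $q=0$.
Hence $\dim V_0\le e+2$. Let $W_0\subset V_0$ be the closure of the image of
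\[
\Phi(l,a,b)=(la^2,\ lb^2,\ lab),\qquad \deg l\le1,\quad \deg a,\deg b\le\sigma .
\]
It is an irreducible cone defined over $\Q$.

Fix coprime $a,b$ of degree $\sigma$, and consider the vector space
\[
T=\{(2au,\ 2bv,\ av+bu):\ \deg u,\deg v\le\sigma+1\},\qquad \dim T=e+3 .
\]
The kernel of $(u,v)\mapsto bu-av$ consists of the pairs $(wa,wb)$ with
$\deg w\le1$. This map is therefore onto the polynomials of degree at most
$e$. So the coefficients $\varphi_0,\dots,\varphi_e$ of $bu-av$ are linearly
independent forms on $T$. For $\theta\in\C$, put
\[
\psi_\theta=\sum_{j=0}^e\theta^j\varphi_j,\qquad
\gamma(\theta)=\Phi(z-\theta,a,b).
\]
Suppose that $\psi_\theta$ vanishes on the element of $T$ given by $(u,v)$,
that is, $(bu-av)(\theta)=0$. Since $a$ and $b$ have no common root, there
are $\nu\in\C$ and polynomials $u',v'$ of degree at most $\sigma$ with
\[
u=\nu a+(z-\theta)u',\qquad v=\nu b+(z-\theta)v' .
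\]
That element is then the derivative of $\Phi$ at $(z-\theta,a,b)$ in the
direction $(2\nu,u',v')$. Thus $\ker\psi_\theta$ lies in the image of the
differential of $\Phi$. In particular $\dim W_0=e+2$, so $W_0$ is a component
of $V_0$ of codimension $c$.

Let $G$ vanish on $W_0$ and have degree at most $e$. Its differential at
$\gamma(\theta)$ vanishes on $\ker\psi_\theta$, so
\[
dG_{\gamma(\theta)}\big|_T=\rho(\theta)\sum_{j=0}^e\theta^j\varphi_j
\]
for some scalar $\rho(\theta)$. Since $\gamma$ is affine in $\theta$, the
left-hand side is a polynomial of degree at most $e-1$ in $\theta$. The
coefficient of $\varphi_0$ shows that $\rho$ is a polynomial, and the
coefficient of $\varphi_e$ then forces $\rho=0$.

The differentials of all such $G$ at $\gamma(\theta)$ therefore span a space
of dimension at most $3(e+1)-(e+3)=c-1$. As $a$, $b$ and $\theta$ vary, the
points $\gamma(\theta)$ are dense in $W_0$. So this rank bound holds at every
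point of $W_0$, and a deflation needs degree at least $e+1=(c+1)/2$.

\emph{The case $d=2\ell$.}
Replace each unknown $X_\alpha$ above by $y_\alpha^\ell+w_\alpha^\ell$, with
new unknowns $y_\alpha,w_\alpha$. The equations now have degree $d$. Let
$\p_0\subset\C[X]$ be the ideal of $W_0$, and let $\p=\p_0\,\C[y,w]$.

The ring $\C[y,w]$ is free over $\C[X]$, so $\C[y,w]/\p$ embeds in the
coordinate ring of the generic fiber over $W_0$. No $X_\alpha$ vanishes
identically on $W_0$. This fiber is thus a product of geometrically integral
curves $y_\alpha^\ell+w_\alpha^\ell=X_\alpha$, and $\p$ is prime. By
flatness, it is a minimal prime of the new system and has height $c$.

As $\p_0$ is homogeneous, every element of $\p$ of degree less than
$(e+1)\ell$ lies in the ideal generated by $(\p_0)_{\le e}$. By the first
case and the chain rule, the differentials of these elements have rank at
most $c-1$ on $V(\p)$. So a deflation needs degree at least
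$(e+1)\ell=(c+1)d/4$.
\end{proof}

\subsection{Two components meeting in high degree}

Fix $r\ge1$. In the $n=2r+2$ unknowns $y_0,\dots,y_r,x_1,\dots,x_r,t$,
consider the system of degree $3$
\[
y_i^2-x_iy_0^2=0\quad(1\le i\le r),\qquad y_1+\dots+y_r-ty_0=0 .
\]
Its solution set $V$ has two components, both of dimension $r+1$. One is the
linear space $W=\{y=0\}$. The other, $W'$, is the closure of the set of points
\begin{equation}\label{eq:param}
y_i=w_iy_0,\qquad x_i=w_i^2,\qquad t=w_1+\dots+w_r,
\qquad (y_0,w)\in\C^{r+1}.
\end{equation}

\begin{proposition}\label{prop:exp}
\begin{enumerate}
\item Every polynomial of degree less than $2^r$ that vanishes on $W'$ also
vanishes on $W$.
\item Every deflation of $W$ by polynomials that vanish on all of $V$ has
degree greater than $2^r/(r+1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $S\subset W\cap W'$ be the set of points \eqref{eq:param} with $y_0=0$.
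Over a generic $x$, it contains the $2^r$ distinct values
$t=\sum_i\pm\sqrt{x_i}$. So a nonzero polynomial in $(x,t)$ that vanishes on
$S$ has degree at least $2^r$. This proves~(1).

Let $\gb=(g_0,\dots,g_r)$ be a deflation as in (2). On $W$, the derivatives
of $\gb$ with respect to $x$ and $t$ vanish. Hence the determinant of
$\partial\gb/\partial y$ at $y=0$ is a nonzero polynomial in $(x,t)$.
Differentiating the identity $\gb=0$ along \eqref{eq:param} with respect to
$y_0$ shows that, on $S$, this matrix annihilates $(1,w_1,\dots,w_r)$. So the
determinant vanishes on $S$, and $(r+1)(\max_i\deg g_i-1)\ge2^r$.
\end{proof}

Part (1) shows that the quotient by $h$ cannot be removed from
Theorem~\ref{thm:component}. Part (2) shows that a deflation of small degree
cannot in general be found inside the radical of the input ideal. It must be
allowed to discard the other components.

\end{document}
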